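\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cost}{\textsc{cost}}
\newcommand{\light}{\mathrm{light}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\exc}{\mathrm{exc}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\states}{\mathcal{S}}
\newcommand{\front}{\mathcal{F}}
\newcommand{\piece}{\mathcal{P}}

\title{Geometric Transportation under Updates in Polylogarithmic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The geometric transportation problem asks for the cheapest way to move one collection of masses in $\R^d$ onto another, where moving a unit of mass costs the distance it travels. For fixed $d$, the optimal value, called the transportation cost or Earth Mover's Distance, can be approximated within a factor $1+\eps$ in nearly linear time. Much less has been known when the input changes. With polylogarithmic time per inserted or deleted point, the best approximation factor was almost logarithmic, and the algorithms achieving a constant factor took polynomial time per update.

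We give a randomized data structure that maintains a $(1+\eps)$-approximation of the transportation cost of at most $n$ points of a grid of side $\Delta$, in any fixed dimension. Each insertion or deletion takes worst-case time $2^{O(1/\eps^{d-1})}\log^{O(1)}(n\Delta)$. The algorithm is a dynamic program on a random quadtree. Its main ingredient is a trade-off between the two sources of error: a cell is hard to summarize only where the flow across its boundary accumulates, and a cell carrying a large flow changes so slowly that we can afford to summarize it more accurately.
\end{abstract}

\section{Introduction}

An instance of the \emph{geometric transportation problem} is an integer \emph{supply function} $\mu$ on finitely many points of $\R^d$, with $\sum_p\mu(p)=0$. A \emph{transportation map} sends an amount $f_{pq}\ge 0$ from each point $p$ of positive supply to each point $q$ of negative supply, so that all supplies are used up. The \emph{transportation cost} is
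\[
\cost(\mu)=\min\Bigl\{\sum_{p,q}f_{pq}\|p-q\|_2\;:\;f\ge0,\ \sum_q f_{pq}=\mu(p),\ \sum_p f_{pq}=-\mu(q)\Bigr\}.
\]
It is also known as the Earth Mover's Distance or the $1$-Wasserstein distance, and it is a standard way of comparing distributions and images~\cite{RTG00}. When all supplies are $\pm1$, it is the cost of a minimum Euclidean bipartite matching.

In fixed dimension, approximating a single instance is well understood. Sharathkumar and Agarwal~\cite{SA12} gave a nearly linear time $(1+\eps)$-approximation for unit supplies. Khesin, Nikolov and Paramonov~\cite{KNP19} obtained one for general supplies, by turning the quadtree embedding of the transportation cost into $\ell_1$~\cite{Cha02,IT03} into a preconditioner for Sherman's framework~\cite{She17}. Later work removed the dependence on the spread and the supplies~\cite{FL20}, and the use of randomness~\cite{ACRX22,FL23}.

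We study the \emph{dynamic} problem. Points lie in the grid $[\Delta]^d=\{0,\dots,\Delta-1\}^d$, and initially $\mu=0$. A \emph{unit update} adds $+1$ or $-1$ to one value $\mu(p)$, which models inserting a point into either of the two distributions, or deleting one. We assume that $\sum_p|\mu(p)|\le n$ at all times. Whenever the supplies sum to zero, we must report an estimate of $\cost(\mu)$.

The known dynamic algorithms are far less accurate than the static ones. Maintaining the quadtree embedding gives an $O(\log\Delta)$-approximation in polylogarithmic time per update, as in the work of Indyk~\cite{Ind04}, and no embedding into $\ell_1$ has asymptotically smaller distortion~\cite{NS07,GO26}. In the plane, Andoni, Do Ba, Indyk and Woodruff~\cite{ADIW09} gave a linear sketch of size about $\Delta^\delta$ with approximation factor $O(1/\delta)$. The closest earlier result is due to Goranci, Kiss, Patel, Seybold, Szilagyi and Zheng~\cite{GKP25}. For planar instances of polynomial spread, they maintain an $O(1/\delta)$-approximate matching in time $O(n^\delta)$ per update. To our knowledge, no constant factor had been achieved in polylogarithmic time, even in the plane.

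As Goranci et al.\ point out, an explicit matching that is close to optimal cannot be maintained quickly. For example, on a line, put supply $+1$ at $4i$ and $-1$ at $4i+3$, for $i=1,\dots,t$. The cost is $3t$, and every unit sent between two adjacent points adds $2$ to it. After inserting $-1$ at $3$ and $+1$ at $4t+4$, the cost is $t+1$, and a nearly optimal map must send almost all mass between adjacent points. For small $\eps$, then, two updates force $\Omega(t)$ changes to the map. The question is whether the \emph{cost} can be tracked accurately in spite of this instability.

\subsection{Our Results and Methods}

We show that it can.

\begin{theorem}\label{thm:main}
Fix $d\ge2$, let $0<\eps\le1/2$, and let $L=\lceil\log(n\Delta)\rceil$. There is a randomized data structure that processes each unit update in worst-case time
\[
2^{O(1/\eps^{d-1})}\,L^{O(1)}
\]
and, whenever the supplies sum to zero, outputs a number $Z$. The output always satisfies $Z\ge\cost(\mu)$. For every fixed sequence of updates, each output satisfies $\E Z\le(1+\eps)\cost(\mu)$.

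If an update may change a supply by an arbitrary integer, the same guarantees can be achieved in worst-case time $2^{O((L/\eps)^{1-1/d})}$ per update.
\end{theorem}

The error is one-sided. By Markov's inequality, the smallest output of $O(\log(1/\delta))$ independent copies is therefore a $(1+2\eps)$-approximation with probability $1-\delta$. The exponent of $L$ in the first bound does not depend on $\eps$, so polylogarithmic time even suffices for a $(1+o(1))$-approximation. The theorem has three limitations. The updates must be chosen independently of the random bits, the dependence on $1/\eps$ is exponential, and for updates of arbitrary size the time is subpolynomial rather than polylogarithmic.

We start from an idea of Andoni, Nikolov, Onak and Yaroslavtsev~\cite{ANOY14}. Each cell of a randomly shifted quadtree stores a table that gives its internal cost as a function of the flow across its boundary, and tables are combined by convex optimization. A table with $2^{O(k)}$ entries describes the boundary flow at resolution $k^{-1/(d-1)}$, and each layer of tables adds a relative error of that order. With many layers the tables must be large. With few layers, each table is computed from a huge number of smaller ones. Balancing these costs gives running times of the form $2^{L^c}$ with $0<c<1$, as in the second part of Theorem~\ref{thm:main}. Two observations remove this barrier.

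First, a cell that carries a large flow changes slowly. Let $M$ be the quadtree estimate of the cost inside a cell of side $s$, and call $F=M/s$ its flux. A unit update changes the cost in the cell by $O(s)$, so an old table stays accurate for $F/L^{O(1)}$ updates. We can therefore spend time nearly proportional to $F$ on the next table. This pays for a table with $2^{O(k)}$ entries, computed directly from cells up to $2k$ levels further down, for $k$ proportional to $\log F$. The estimate $M$ is essentially the quantity used as a preconditioner in~\cite{KNP19}. Here it decides how often and how accurately each cell is recomputed.

Second, a boundary flow concentrated near one point can be described almost exactly with few bits. We design the tables so that a segment of the optimal map incurs significant error only at scales where the number of segments crossing the boundary near it doubles. At its $j$th doubling there are at least $2^j$ such segments, and we may assume that $k=\Omega(j)$. That scale then carries a table only with probability $O(1/j)$, and if it does, the error is $O(j^{-1/(d-1)})$. The total error is bounded by the convergent series $\sum_j j^{-1-1/(d-1)}$, whatever the depth of the tree. Making $k$ at least about $1/\eps^{d-1}$ everywhere reduces it to $O(\eps)$.

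Some of our tools come from elsewhere. Charging errors to the hyperplanes of a random dissection is due to Arora~\cite{Aro98}. Adapting the precision of a boundary description to the crossing pattern is in the spirit of the sparsity-sensitive patching of Kisfaludi-Bak, Nederlof and W\k{e}grzycki~\cite{KNW21}. Gupta and Peng~\cite{GP13} used lazy recomputation of a stable optimum for graph matchings, and spreading a computation over later updates is a standard technique~\cite{Ove83}. The proofs below rely only on the integrality of minimum cost flows and on a polynomial time algorithm for linear programming~\cite{Sch86}.

\section{Notation and Basic Notions}\label{sect:notation}

Hidden constants, including those in exponents, depend only on $d$. Logarithms are binary. We may assume that $\Delta$ is a power of two and that $n\ge16$. Set
\[
\eta=\eps/L^2,
\]
so that $\eta L\le1/8$. We prove Theorem~\ref{thm:main} with $1+O(\eps)$ in place of $1+\eps$, which is enough.

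A \emph{measure} is a finitely supported signed measure on $\R^d$, and $\delta_p$ is the unit mass at $p$. A measure $\sigma$ is \emph{balanced} if its total mass is zero, and then we write $\|\sigma\|$ for its transportation cost. This is a norm on balanced measures, and $\|\mu\|=\cost(\mu)$.

Choose a \emph{shift} $x\in[\Delta]^d$ uniformly at random. The \emph{root} $C_0$ is the cube of side $2\Delta$ with lowest corner $-x-(\frac12,\dots,\frac12)$. Bisecting it repeatedly in all coordinates gives the \emph{cells}. We stop at the \emph{leaves}, which are unit cubes centered at lattice points. A cell $C$ has center $z_C$, side length $|C|$, and \emph{level} $\ell(C)=\log|C|$. There are at most $L$ levels.

For a cell $B\ne C_0$ with parent $A$, put $e_B=\delta_{z_B}-\delta_{z_A}$. Then
\begin{equation}\label{eq:edge}
\|e_B\|\le d\,|B|.
\end{equation}
Suppose that cells $D_1,\dots,D_t\subsetneq C$ partition $C$. Summing over the cells $B\subsetneq C$ that contain some $D_i$, we get
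\begin{equation}\label{eq:tree}
\sum_B\mu(B)\,e_B=\sum_{i}\mu(D_i)\,\delta_{z_{D_i}}-\mu(C)\,\delta_{z_C}.
\end{equation}
In particular, the sum over all cells $B\subsetneq C$ equals $\mu|_C-\mu(C)\delta_{z_C}$.

A \emph{grid hyperplane} has the form $H=\{y:y_j=a+\frac12\}$ with $a\in\Z$. For $2^\ell\le\Delta$, it contains a face of a cell on level $\ell$ only if $2^\ell$ divides $a+1+x_j$. This event has probability $2^{-\ell}$ and depends only on $x_j$. The other coordinates of $x$ determine a hierarchical subdivision of $H$ into $(d-1)$-dimensional cubes of side $\Delta,\Delta/2,\Delta/4,\dots$, aligned with the cells and continued indefinitely below side $1$. We call these cubes \emph{tiles} and write $|J|$ for the side of a tile $J$. Every face of a cell other than the root is a tile, and every tile is a face of at most two cells. We write $J\subseteq\partial C$ if $J$ is contained in a face of $C$.

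\section{Describing the Flow Across a Cell Boundary}\label{sect:boundary}

Throughout this section we fix a balanced $\mu$ and an integral optimal transportation map, chosen independently of the shift. We view the map as a list of at most $n$ segments, each carrying one unit. To avoid ties, translate all segments by a generic vector, so that none meets the relative boundary of a tile. The vector can be arbitrarily short, and we ignore its effect on costs. The map is used only in the analysis.

\subsection{Crossing Measures}

Every segment with exactly one endpoint in a cell $C$ leaves $C$ at a unique point. Let $\gamma_C$ be the sum over these segments of
\[
\pm(\delta_{\text{exit point}}-\delta_{z_C}),
\]
where the sign is that of the supply at the endpoint in $C$. Let $\inn(C)$ be the total length inside $C$ of the segments with at least one endpoint in $C$. Thus $\gamma_{C_0}=0$ and $\inn(C_0)=\cost(\mu)$.

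\begin{lemma}\label{lm:telescope}
For every cell $C$, we have $\|\mu|_C-\mu(C)\delta_{z_C}-\gamma_C\|\le\inn(C)$. If cells $D_1,\dots,D_t$ partition $C$, then
\[
\Bigl\|\sum_i\bigl(\mu(D_i)\delta_{z_{D_i}}+\gamma_{D_i}\bigr)-\bigl(\mu(C)\delta_{z_C}+\gamma_C\bigr)\Bigr\|\le\inn(C)-\sum_i\inn(D_i).
\]
\end{lemma}
\begin{proof}
The measure $\mu(C)\delta_{z_C}+\gamma_C$ is the signed sum of the exit points from $C$. For the first inequality, send one unit along the part inside $C$ of each segment with an endpoint in $C$. For the second, first remove from this part the portions in the cells $D_i$ that contain the segment's endpoints. What remains is empty, or joins the exit points from two of the $D_i$, or joins the exit point from one $D_i$ to the exit point from $C$. Sending one unit along each remaining part routes the given measure at the stated cost.
\end{proof}

For a tile or grid hyperplane $J$, let $\nu(J)$ be the number of segments that cross it, wherever their endpoints lie. Let $\nu(\partial C)$ be the sum of $\nu(I)$ over the faces $I$ of $C$. A segment crosses as many grid hyperplanes as its $\ell_1$ length, so
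\begin{equation}\label{eq:crossings}
\sum_H\nu(H)\le\sqrt d\,\cost(\mu).
\end{equation}
Among the $2^{d-1}$ children of a tile $J$, choose one with the largest value of $\nu$ and call it \emph{heavy}. Define
\[
\light(J)=\nu(J)-\nu(\text{heavy child of }J).
\]

\subsection{Boundary States}

We now construct a small set of measures, independent of $\mu$, that always contains a good approximation of $\gamma_C$. Apart from a negligible term, only the light crossings contribute to the error.

\begin{lemma}\label{lm:states}
For every cell $C$ and integer $k\ge1$ there is a set $\states(C,k)$ of balanced measures, containing $0$ and independent of $\mu$, with the following properties. It has at most $2^{O(k)}\eta^{-O(1)}$ elements, each with $O(k)$ atoms, and can be listed in time $2^{O(k)}\eta^{-O(1)}$. If $C\neq C_0$, then some $\sigma\in\states(C,k)$ satisfies
\begin{equation}\label{eq:state-error}
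\|\sigma-\gamma_C\|=O\Bigl(\eta\,|C|\,\nu(\partial C)+k^{-1/(d-1)}\sum_{J\subseteq\partial C}\sqrt{|J|\,|C|}\;\light(J)\Bigr).
\end{equation}
\end{lemma}
\begin{proof}
Write $s=|C|$ and $q=k^{1/(d-1)}$. Grouping exit points by face and by sign expresses $\gamma_C$ as a signed sum of $4d$ measures of the form $\xi-w\delta_{z_C}$. Here $\xi$ is the counting measure of some of the crossings of one face $I$, and $w\le\nu(I)$ is its mass. It suffices to approximate each of these measures from a family of the stated size, and to let $\states(C,k)$ consist of the corresponding signed sums. If $w=0$ we use the zero measure, so suppose that $w\ge1$.

Let $t=\lceil\log(1/\eta)\rceil$, and let $I=J_0\supset J_1\supset\dots\supset J_t$, where each tile is the heavy child of the previous one. Let $y$ be the center of $J_t$. For $i<t$, let $\xi_i$ be the restriction of $\xi$ to $J_i\setminus J_{i+1}$. Its mass $w_i$ is at most $\light(J_i)$. We have
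\[
\xi-w\delta_{z_C}=w(\delta_y-\delta_{z_C})+\sum_{i<t}(\xi_i-w_i\delta_y)+\xi',
\]
where $\|\xi'\|=O(\eta sw)$ and $\|\xi_i-w_i\delta_y\|=O(2^{-i}sw_i)$. We simplify this expression in three steps.

\begin{enumerate}
\item Drop $\xi'$ and every term with $w_i<\eta w$. In the first term, round $w$ down to a number $\hat w$ with $t+1$ significant bits. The total error is $O(\eta sw)$.

\item Drop every term with $2^{i/2}>q$. Its norm is $O(2^{-i/2}sw_i/q)$.

\item For each remaining $i$, put $p_i=\lceil2^{-i/2}q\rceil$ and cut $J_i$ into $N_i=p_i^{d-1}$ equal cubes. Move the mass of the probability measure $\xi_i/w_i$ to their centers. Order the centers along a path with steps of length $|J_i|/p_i$, and round the partial sums of the masses along it to multiples of $1/N_i$. This gives the uniform measure $\pi_i$ on a multiset of $N_i$ centers. Both operations cost $O(|J_i|/p_i)$, the second because less than $1/N_i$ mass moves along each step. Round $w_i$ down to a number $\hat w_i$ with $\lceil\log q\rceil+1$ significant bits, and replace the term by $\hat w_i(\pi_i-\delta_y)$. The error is again $O(2^{-i/2}sw_i/q)$.
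\end{enumerate}

Since $2^{-i/2}s=\sqrt{|J_i|\,|C|}$, these errors add up to \eqref{eq:state-error}.

It remains to count the possible results. There are $\eta^{-O(1)}$ choices of $y$, which determines all the $J_i$, and $O(L/\eta)=\eta^{-O(1)}$ choices of $\hat w$. Only $O(1+\log q)$ indices can remain in Step~3, and they satisfy $p_i\le 2\cdot2^{-i/2}q$. Hence $\sum_iN_i=O(k)$, which bounds the number of atoms, and there are at most $\prod_i4^{N_i}=2^{O(k)}$ choices of the $\pi_i$. Finally, each $\hat w_i$ is absent or lies in $[\eta\hat w/2,2\hat w]$, so given $\hat w$ it has $O(q\log(1/\eta))$ possible values. The logarithm of the number of choices for all the $\hat w_i$ together is
\[
O\bigl((1+\log q)(1+\log q+\log\log(1/\eta))\bigr)=O(k+\log(1/\eta)).
\]
Listing all of these choices gives the family.
\end{proof}

\subsection{Averaging over the Shift}

The next lemma bounds the sums of the two terms of \eqref{eq:state-error} over all cells. The weight $\omega$ will record how unlikely it is that a table is used at a given place, and how accurate it is if used.

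\begin{lemma}\label{lm:average}
Let $\omega:[0,\infty)\to[0,\infty)$ be nonincreasing, and put
\[
X=\sum_{C\ne C_0}|C|\,\nu(\partial C),\qquad
Y_\omega=\sum_{C\ne C_0}\ \sum_{\substack{J\subseteq\partial C\\ \light(J)>0}}\sqrt{|J|\,|C|}\;\light(J)\,\omega(\log\nu(J)).
\]
Over the random shift,
\[
\E X=O(L)\,\cost(\mu),\qquad \E Y_\omega=O\Bigl(\sum_{j=1}^L\omega(j)\Bigr)\cost(\mu).
\]
\end{lemma}
\begin{proof}
A grid hyperplane $H$ contains faces on level $\ell$ with probability at most $2^{-\ell}$, and then contributes at most $2\cdot2^\ell\nu(H)$ to $X$ on that level. Summing over levels and using \eqref{eq:crossings} proves the first bound.

For the second, fix $H$ and the coordinates of the shift that determine its tiles. A tile $J$ lies in the boundary of at most two cells on each level $\ell$, and only if $2^\ell\ge|J|$. The expected total coefficient of $\light(J)\,\omega(\log\nu(J))$ in $Y_\omega$ is therefore at most
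\[
\sum_{\ell:\,2^\ell\ge|J|}2\cdot2^{-\ell}\sqrt{|J|\,2^\ell}=O(1).
\]

Now consider one crossing of $H$. It is counted in $\light(J)$ exactly when it lies in a child $J'$ of $J$ that is not heavy, and in that case $\nu(J)\ge2\nu(J')$. Order the tiles $J$ at which this happens from smallest to largest. The $j$th has $\nu(J)\ge2^j$, and there are at most $\log n\le L$ of them. Thus
\[
\sum_{J\subset H,\ \light(J)>0}\light(J)\,\omega(\log\nu(J))\le\nu(H)\sum_{j=1}^L\omega(j).
\]
Summing over $H$ and using \eqref{eq:crossings} finishes the proof.
\end{proof}

\section{Approximating the Cost with Tables}\label{sect:tables}

In this section we are given an integer \emph{counter} $m(B)$ for every cell $B\ne C_0$, with $|m(B)|\le n$. In the data structure it will be a past value of $\mu(B)$. Define
\[
\rho_C=\sum_{B\subsetneq C}m(B)\,e_B,\qquad M(C)=\sum_{B\subsetneq C}|B|\,|m(B)|.
\]
By \eqref{eq:edge}, $\|\rho_C\|\le dM(C)$. If the counters are up to date, then $\rho_C=\mu|_C-\mu(C)\delta_{z_C}$.

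\subsection{Table Construction}

Let $\kappa\in(0,1/2]$ be a constant, which we fix in Lemma~\ref{lm:time}. Let $k(C)$ be the largest power of two that is at most
\begin{equation}\label{eq:k}
\eps^{1-d}+\kappa\log\Bigl(1+\frac{M(C)}{\eta|C|}\Bigr).
\end{equation}
Choose a power of two $R=O(\eps^{1-d}+L)$ that bounds all possible values of $k(C)$. Choose an \emph{offset} $r\in\{0,\dots,R-1\}$ uniformly at random, independently of the shift.

\begin{definition}
A cell $D$ is a \emph{stop} if $M(D)=0$ or $k(D)$ divides $\ell(D)+r$. For a cell $C$ that is not a leaf, the \emph{frontier} $\front(C)$ consists of the maximal stops strictly inside $C$. The \emph{piece} $\piece(C)$ consists of the cells strictly inside $C$ that contain a cell of $\front(C)$.
\end{definition}

Leaves are stops, so $\front(C)$ partitions $C$. With $\tau_C=\sum_{B\in\piece(C)}m(B)e_B$, we have
\begin{equation}\label{eq:split}
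\rho_C=\tau_C+\sum_{D\in\front(C)}\rho_D.
\end{equation}

Every cell $C$ has a set $\states_C$ of states and a table $T_C:\states_C\to\R$. If $M(C)=0$, let $\states_C=\{0\}$ and $T_C(0)=0$. Otherwise, let $\states_C=\states(C,k(C))$ and
\begin{equation}\label{eq:table}
T_C(\sigma)=\min_\lambda\Biggl\{\sum_{D\in\front(C)}\sum_{\sigma'\in\states_D}\lambda_{D,\sigma'}T_D(\sigma')
+\Bigl\|\tau_C+\sum_{D\in\front(C)}\sum_{\sigma'\in\states_D}\lambda_{D,\sigma'}\,\sigma'-\sigma\Bigr\|\Biggr\},
\end{equation}
where $(\lambda_{D,\sigma'})_{\sigma'}$ is a probability vector for each $D$. Once the norm is written as a minimum cost flow on the complete graph of the atoms involved, this is a linear program. Note that $T_C$ depends only on $r$ and on the counters strictly inside $C$.

\begin{lemma}\label{lm:sound}
For every cell $C$ and $\sigma\in\states_C$, we have $T_C(\sigma)\ge\|\rho_C-\sigma\|$. Also, $T_C(0)\le dM(C)$.
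\end{lemma}
\begin{proof}
Both statements are clear if $M(C)=0$. Otherwise we use induction. By \eqref{eq:split}, $\rho_C-\sigma$ equals $\sum_{D,\sigma'}\lambda_{D,\sigma'}(\rho_D-\sigma')$ plus the measure inside the norm in \eqref{eq:table}. The triangle inequality gives the first statement. For the second, choose the state $0$ in every frontier cell and apply \eqref{eq:edge} to $\tau_C$.
\end{proof}

We analyze the tables as if they were computed exactly. In an implementation, distances and table entries are rounded up to $O(\log(n\Delta/\eps))$ bits, so that each entry exceeds the value of \eqref{eq:table} by at most $\eps/(L(2\Delta)^d)$. Rounding up preserves the lower bound in Lemma~\ref{lm:sound}. It increases $T_{C_0}(0)$ by at most $\eps$ in total, since there are at most $L(2\Delta)^d$ cells. This is harmless, because a nonzero cost is at least $1$ and the case $\mu=0$ will be handled exactly.

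\begin{lemma}\label{lm:time}
For a suitable constant $\kappa$ there is a number $Q_0=2^{O(\eps^{1-d})}L^{O(1)}$ with the following property. Given the counters, the values $M(D)$, and the tables of the cells strictly inside $C$, the table $T_C$ can be computed in time
\[
W(C)=Q_0\Bigl(1+\frac{M(C)}{\eta|C|}\Bigr).
\]
\end{lemma}
\begin{proof}
Let $K=k(C)$, so the expression \eqref{eq:k} is less than $2K$ at $C$. If $D$ is $t$ levels below $C$, then $M(D)\le M(C)$ and $|D|=2^{-t}|C|$, so the expression is less than $2K+\kappa t$ at $D$. For $t\le2K$ this is less than $4K$, and hence $k(D)$ divides $2K$.

Unless we reach the leaves first, one of the $2K$ levels below $C$ satisfies $2K\mid\ell+r$, and all cells inside $C$ on that level are stops. So the piece has $2^{O(K)}$ cells. By Lemma~\ref{lm:states}, $C$ and each of its frontier cells have $2^{O(K)}\eta^{-O(1)}$ states. We can therefore solve all the programs \eqref{eq:table} in time $(2^K/\eta)^c$, for a constant $c\ge2$ that does not depend on $\kappa$. Set $\kappa=1/c$. By \eqref{eq:k},
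\[
(2^K/\eta)^c\le\bigl(2^{\eps^{1-d}}/\eta\bigr)^c\Bigl(1+\frac{M(C)}{\eta|C|}\Bigr).\qedhere
\]
\end{proof}

\subsection{Approximation Guarantee}

\begin{theorem}\label{thm:approx}
Let $\mu$ be a fixed balanced supply function. Suppose that the counters do not depend on the offset $r$, and that for every shift they satisfy
\begin{equation}\label{eq:fresh}
\sum_{B\ne C_0}|B|\,|m(B)-\mu(B)|\le\eta L\,M(C_0).
\end{equation}
Then $Z=T_{C_0}(0)+d\eta L\,M(C_0)$ satisfies $Z\ge\cost(\mu)$ and $\E Z\le(1+O(\eps))\cost(\mu)$.
\end{theorem}
\begin{proof}
Put $\err(B)=d\,|B|\,|m(B)-\mu(B)|$. By \eqref{eq:edge}, \eqref{eq:tree} and \eqref{eq:fresh},
\[
\|\rho_{C_0}-\mu\|\le\sum_B\err(B)\le d\eta L\,M(C_0).
\]
Together with Lemma~\ref{lm:sound}, this gives $Z\ge\cost(\mu)$.

For the upper bound, we use the optimal map and the notation of Section~\ref{sect:boundary}. Since $|\mu(B)|\le\nu(\partial B)$, inequality \eqref{eq:fresh} gives $M(C_0)\le X+\eta LM(C_0)$. Therefore
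\begin{equation}\label{eq:mass}
M(C_0)\le2X.
\end{equation}
If $\mu=0$, then $X=0$ and $Z=0$. Otherwise \eqref{eq:fresh} forces $M(C_0)>0$, which we now assume.

Call a cell $C$ \emph{thin} if $M(C)\le\eta|C|\nu(\partial C)$, and \emph{thick} otherwise. The root is thick, because no segment crosses its boundary. Choose $\sigma_C=0$ for the root and for every thin cell. For every other thick cell, let $\sigma_C\in\states_C$ be the state given by Lemma~\ref{lm:states} with $k=k(C)$. None of these choices depends on $r$.

\begin{claim}\label{cl:total}
For every shift and offset,
\[
T_{C_0}(0)\le\cost(\mu)+\sum_B\err(B)+2d\eta X+2\sum_{\substack{C\ne C_0\\ \text{thick stop}}}\|\sigma_C-\gamma_C\|.
\]
\end{claim}
\begin{proof}
Define the excess of a cell by
\[
\exc(C)=T_C(\sigma_C)+\|\sigma_C-\gamma_C\|-\inn(C).
\]
For the root this is $T_{C_0}(0)-\cost(\mu)$.

Suppose that $C$ is thin. By Lemma~\ref{lm:telescope} and equations \eqref{eq:edge} and \eqref{eq:tree},
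\[
\|\gamma_C\|\le\inn(C)+\|\mu|_C-\mu(C)\delta_{z_C}\|\le\inn(C)+dM(C)+\sum_{B\subsetneq C}\err(B).
\]
Since $T_C(0)\le dM(C)$, we obtain
\begin{equation}\label{eq:thin}
\exc(C)\le2d\eta|C|\,\nu(\partial C)+\sum_{B\subsetneq C}\err(B).
\end{equation}

Suppose that $C$ is thick, so that $M(C)>0$ and $T_C$ is given by \eqref{eq:table}. Choose the state $\sigma_D$ in each $D\in\front(C)$. By \eqref{eq:tree} and Lemma~\ref{lm:telescope},
\[
\Bigl\|\tau_C+\sum_{D\in\front(C)}\gamma_D-\gamma_C\Bigr\|\le\inn(C)-\sum_{D\in\front(C)}\inn(D)+\sum_{B\in\piece(C)}\err(B).
\]
Replacing each $\gamma_D$ by $\sigma_D$, and $\gamma_C$ by $\sigma_C$, and using the triangle inequality, we obtain
\begin{equation}\label{eq:thick}
\exc(C)\le\sum_{D\in\front(C)}\exc(D)+\sum_{B\in\piece(C)}\err(B)+2\|\sigma_C-\gamma_C\|.
\end{equation}

Apply \eqref{eq:thick} recursively from the root, and use \eqref{eq:thin} on reaching a thin cell. Every cell reached after the root is a stop, and each term $\err(B)$ occurs at most once.
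\end{proof}

\begin{claim}\label{cl:stops}
Let $\omega(t)=(\eps^{1-d}+\kappa t)^{-d/(d-1)}$. For every shift,
\[
\E_r\sum_{\substack{C\ne C_0\\ \text{thick stop}}}\|\sigma_C-\gamma_C\|=O(\eta X+Y_\omega).
\]
\end{claim}
\begin{proof}
A thick cell $C$ is a stop with probability exactly $1/k(C)$. Multiplying \eqref{eq:state-error} by this probability bounds its expected contribution by
\[
O\Bigl(\eta|C|\,\nu(\partial C)+k(C)^{-d/(d-1)}\sum_{J\subseteq\partial C}\sqrt{|J|\,|C|}\;\light(J)\Bigr).
\]
Thickness gives $M(C)/(\eta|C|)>\nu(\partial C)\ge\nu(J)$ for every $J\subseteq\partial C$. If $\light(J)>0$, then \eqref{eq:k} implies
\[
k(C)\ge\tfrac12\bigl(\eps^{1-d}+\kappa\log\nu(J)\bigr),
\]
so $k(C)^{-d/(d-1)}=O(\omega(\log\nu(J)))$. Now sum over $C$.
\end{proof}

The two claims, together with \eqref{eq:fresh} and \eqref{eq:mass}, show that
\[
\E Z\le\cost(\mu)+O(\eta L\,\E X+\E Y_\omega).
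\]
By Lemma~\ref{lm:average}, $\eta L\,\E X=O(\eps)\cost(\mu)$. Moreover,
\[
\sum_{j=1}^L\omega(j)\le\int_0^\infty(\eps^{1-d}+\kappa t)^{-d/(d-1)}\,dt=\frac{d-1}{\kappa}\,\eps,
\]
so the same lemma gives $\E Y_\omega=O(\eps)\cost(\mu)$.
\end{proof}

\section{Maintaining the Tables}\label{sect:dynamic}

It remains to maintain counters that satisfy \eqref{eq:fresh}, together with their tables. Let $\mu_t$ be the supply function after the $t$th update. We store the exact value $\mu_t(C)$ for every cell, creating cells when an update first reaches them. The tables are computed from older values, which we keep in snapshots.

\begin{definition}
Every cell $C$ that is not a leaf has one \emph{current snapshot}. A snapshot of $C$ \emph{taken at time $t$} records the counter $m(B)=\mu_t(B)$ for each child $B$ of $C$, and a pointer to the snapshot of $B$ that is current at that time, if $B$ is not a leaf. These records never change. Initially, the current snapshot of each cell is an implicit empty one, taken at time $0$.
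\end{definition}

Following pointers from a snapshot of $C$ assigns one snapshot to every non-leaf cell inside $C$, and one counter to every cell strictly inside $C$. The snapshot therefore determines $M(C)$ and $T_C$. The value $M(C)$ is computed from the children in constant time when the snapshot is taken. The table is computed by a background \emph{job}, and the snapshot becomes current only when its job finishes. A job reads only its own snapshot and finished ones, so later updates do not disturb it.

We pad each job to take exactly $\lceil W(C)\rceil$ steps, where $W(C)$ is the bound from Lemma~\ref{lm:time}. This makes the schedule, and hence all counters, independent of the offset $r$. Algorithm~\ref{alg:update} processes an update. It uses $Q=\lceil32Q_0/\eta^2\rceil$.

\begin{algorithm}[htp]
\caption{Processing a unit update}\label{alg:update}
\begin{algorithmic}[1]
\Procedure{Update}{$p,\pm1$}
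\For{each cell $C$ containing $p$, from the leaf to the root}
  \State Add $\pm1$ to the stored value of $\mu(C)$.
  \If{$C$ is not a leaf}
    \State If $C$ has no running job, take a snapshot of $C$ and start a job for it.
    \State Run the job of $C$ for at most $Q$ steps.
    \State If the job has finished, make its snapshot current.
  \EndIf
\EndFor
\EndProcedure
\end{algorithmic}
\end{algorithm}

The \emph{lag} of a snapshot of $C$ is the number of updates inside $C$ since it was taken. Its \emph{allowance} is $\eta M(C)/|C|$. We will show that, after every update,
\begin{equation}\label{eq:invariant}
\text{the lag of each current snapshot is at most its allowance.}
\end{equation}
We first show that this invariant keeps the counters accurate.

\begin{lemma}\label{lm:lag}
Consider a snapshot of $C$, and suppose that \eqref{eq:invariant} held for all cells strictly inside $C$ up to and including the time when it was taken. If the snapshot has lag $u$ at time $t$, then its counters satisfy
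\[
\sum_{B\subsetneq C}|B|\,|m(B)-\mu_t(B)|\le u|C|+\eta(L-1)M(C).
\]
\end{lemma}
\begin{proof}
For each non-leaf cell $A\subseteq C$, let $t_A$ be the time at which the snapshot assigned to $A$ was taken. These times do not increase as we go down the tree. The counter $m(B)$ misses exactly those updates in $B$ that happened after $t_A$, where $A$ is the parent of $B$.

Charge each update that is missed by some counter to the largest cell $A\subseteq C$ that contains it and for which it happened after $t_A$. Only cells strictly inside $A$ miss this update, so it contributes less than $|A|$ to the sum. Exactly $u$ updates are charged to $C$. The updates charged to a cell $A\ne C$ with parent $A'$ happened after $t_A$ and no later than $t_{A'}$. The snapshot of $A$ was current at time $t_{A'}$, so there are at most $\eta M(A)/|A|$ of them. Finally, the values $M(A)$ on any one level sum to at most $M(C)$, and there are at most $L-1$ levels below $C$.
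\end{proof}

\begin{lemma}\label{lm:invariant}
Algorithm~\ref{alg:update} maintains the invariant \eqref{eq:invariant}.
\end{lemma}
\begin{proof}
We argue by induction on the level of $C$. Suppose that the job for a snapshot with allowance $a$ runs during $N$ updates inside $C$, counting the one that starts it. Then
\[
N-1<\frac{W(C)}{Q}\le\frac{1+a}{32}.
\]
If $N\ge2$, this forces $a>31$. In all cases, therefore,
\begin{equation}\label{eq:duration}
N-1\le a/16.
\end{equation}
For the initial empty snapshot we put $a=0$ and $N=1$.

Let $S$ be a snapshot of $C$ with parameters $M$, $a$ and $N$. It becomes current with lag $N-1$. The next snapshot $S'$, with parameters $M'$, $a'$ and $N'$, is taken at the next update inside $C$, when $S$ has lag $N$. After each update for which $S$ remains current, its lag is at most $(N-1)+(N'-1)$.

Apply Lemma~\ref{lm:lag} to both snapshots at the time when $S'$ is taken. The triangle inequality gives
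\[
M'\le M+N|C|+\eta L(M+M').
\]
Since $\eta L\le1/8$, we get $M'\le2M+2N|C|$. By \eqref{eq:duration}, it follows that $a'\le2a+2\eta N\le3a+1$. Using \eqref{eq:duration} for both snapshots,
\[
(N-1)+(N'-1)\le\frac{a+a'}{16}\le\frac{4a+1}{16}.
\]
The left side is an integer. Either it is zero, or $a\ge15/4$ and the right side is at most $a$. In both cases the lag of $S$ is within its allowance.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For unit updates we use Algorithm~\ref{alg:update}. Its worst-case time is $O(LQ)=2^{O(\eps^{1-d})}L^{O(1)}$. By Lemmas~\ref{lm:lag} and~\ref{lm:invariant}, the counters of the current snapshot of the root satisfy \eqref{eq:fresh} after every update. They do not depend on $r$. We output the number $Z$ of Theorem~\ref{thm:approx}, which is read from that snapshot and has the required guarantees.

For updates of arbitrary size, replace \eqref{eq:k} by a single value. Let $k(C)=K$ for all cells, where $K$ is the smallest power of two that is at least $(L/\eps)^{1-1/d}$, and let $R=K$. Keep all counters exact, and after each update recompute the at most $L$ affected tables from the bottom up. Every piece has depth at most $K$. As in Lemma~\ref{lm:time}, an update therefore takes time $L(2^K/\eta)^{O(1)}=2^{O(K)}$.

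Condition \eqref{eq:fresh} now holds trivially. The proof of Theorem~\ref{thm:approx} used \eqref{eq:k} only to choose $\omega$ in Claim~\ref{cl:stops}. That claim now holds with the constant function $\omega=K^{-d/(d-1)}\le\eps/L$. Once again $\sum_{j=1}^L\omega(j)\le\eps$, and the same guarantees follow.
\end{proof}

\end{document}
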